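\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{{\cal R}}
\newcommand{\Ho}{{\cal H}_0}
\newcommand{\phib}{\overline{\Phi}}
\newcommand{\pf}[1]{\bigskip\noindent{\sf #1}}

\begin{document}

\begin{center}
{\Large\bf The Optimal Power of Familywise Testing}\\[8pt]
{\sf Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
Wasserman and Roeder (2006) found the most powerful weighted Bonferroni
procedure for Normal means. We find the largest average power of any
procedure that controls familywise error, up to an error that vanishes
uniformly as the number of alternatives grows. For known means, the optimal
procedure needs half the sample size of the optimal weights if the statistics
may be dependent, and a quarter if they are independent. In the independent
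case we allow arbitrary independent priors on the means, and we give one
procedure that attains the optimum for all priors that are constant on given
groups.
\end{quote}

\section{Introduction}

Prior information about effect sizes can be used to raise the power of a
multiple test. Wasserman and Roeder (2006), hereafter WR, derived the p-value
weights that maximize the average power of the Bonferroni method when the
means of the test statistics are known. They called the result the oracle
power. We ask how much more is available when every procedure that controls
familywise error is allowed to compete.

The weights of WR were also found by Rubin, Dudoit and van der Laan (2006) and
are a case of the theory of Spj{\o}tvoll (1972). Dobriban et al.\ (2015) treat
Normal priors on the means. Optimality within monotone or stepdown classes is
studied by Lehmann, Romano and Shaffer (2005) and Li and Guo (2026). The
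closest work to ours is Rosset et al.\ (2022), who write the unrestricted
problem for exchangeable hypotheses as an infinite linear program and solve it
for three hypotheses. Dubey and Huo (2026a) give an algorithm for the general
program, run it on up to 21 hypotheses, and observe that its advantage over
stepwise methods grows with the number of tests. Dubey and Huo (2026b) handle
many tests by optimizing over procedures that act separately on small blocks.
To our knowledge the value of the unrestricted problem for many tests has not
been determined. Our contributions are (i) this value, for unequal means and
for priors, (ii) the corresponding value when validity is required under
arbitrary dependence, and (iii) a procedure that attains the first value
without knowing the priors.

The answer is simplest when there are $n$ alternatives, in known positions,
with a common mean $\xi$. At level $\alpha$, the optimal average powers are as
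follows, with error $O(\log\log n/\sqrt{\log n})$ uniformly in $\xi$.
\begin{center}
\begin{tabular}{lll}
Class of procedures & Optimal power & Critical mean\\ \hline
weighted Bonferroni (WR) & $\Phi(\xi-\sqrt{2\log n})$ & $\sqrt{2\log n}$\\
all, valid under dependence & $\Psi(2\xi-2\sqrt{\log n})$ & $\sqrt{\log n}$\\
all, valid under independence &
$\alpha+(1-\alpha)\Phi(2\xi-\sqrt{2\log n})$ & $\sqrt{(\log n)/2}$
\end{tabular}
\end{center}
Here $\Psi$ is an explicit function that rises from $\alpha$ to 1. Since
$\xi^2$ is proportional to the sample size, the three classes need sample
sizes in the ratio $4:2:1$. In the opposite situation, where each hypothesis
has a substantial prior probability of having mean zero, we show that weighted
Bonferroni is essentially optimal.

Both facts have the same cause. The Bonferroni method pays for every
hypothesis as if it were null. An optimal procedure first checks that the data
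look as the prior predicts. It then pays only for the nulls that could have
escaped the check.

\section{Gated Multiple Testing}

We observe $T=(T_1,\ldots,T_m)$ with $T_j\sim N(\xi_j,1)$. Put
$\theta=(\xi_1,\ldots,\xi_m)$ and let $\Ho=\{j:\xi_j\le0\}$ be the set of
nulls. Write $\phib=1-\Phi$, $z_\beta=\phib^{-1}(\beta)$, $P_j=\phib(T_j)$ and
$\phi_\xi(x)=\phi(x-\xi)$. Fix $0<\alpha<1$.

A {\em procedure} is a rejection set $\R$ that depends on $T$ and possibly on
an independent uniform variable $U$. It is {\em valid under independence} if
$\P(\R\cap\Ho\neq\emptyset)\le\alpha$ for every $\theta\in\mathbb{R}^m$ when
the $T_j$ are independent. It is {\em valid under dependence} if this holds
for every $\theta$ and every joint law with $N(\xi_j,1)$ marginals.

Weighted Bonferroni rejects when $T_j>t_j$, for cutoffs satisfying
$\sum_j\phib(t_j)\le\alpha$. Its weights are $w_j=(m/\alpha)\phib(t_j)$, and
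it is valid under dependence. A {\em gated} procedure uses cutoffs that may
violate this constraint, but rejects nothing unless some event $\Gamma$, the
gate, occurs. A simple gate is that no p-value is too large. The next rule
uses this idea with weights that need no normalization. Its proof is short, so
we give it here and defer the others to the appendix.

\begin{lemma}\label{lem:self}
Let $w_j\ge0$, not all zero, and $M=\min_{i:w_i>0}(1-P_i)/w_i$. The procedure
$\R=\{j:P_j\le\alpha w_jM\}$ is valid under independence.
\end{lemma}

\noindent{\sf Proof.}
Let $H$ be the set of nulls with positive weight, which we may assume is
nonempty, and let $\bar x=1/\max_{i\in H}w_i$. For $j\in H$ we have
$M\le M_j\equiv\min\{\bar x,\min_{i\in H\setminus j}(1-P_i)/w_i\}$, and $M_j$
is independent of $P_j$. Null p-values satisfy $\P(P_i\le x)\le x$. Hence
\[
\sum_{j\in H}\P(j\in\R)\le\alpha\sum_{j\in H}w_j\E M_j
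\le\alpha\int_0^{\bar x}\sum_{j\in H}w_j\prod_{i\in H\setminus j}(1-w_ix)\,dx
=\alpha,
\]
because the integrand is the derivative of $-\prod_{i\in H}(1-w_ix)$.
$\blacksquare$

\medskip
With equal weights this is a plug-in Bonferroni method, of the kind studied by
Finner and Gontscharuk (2009). It uses the extreme case, $1/(1-\max_iP_i)$, of
the quantile estimator of the number of nulls (Benjamini, Krieger and
Yekutieli 2006). For example, let $\alpha=.05$ and let there be 1000
alternatives with mean 3. The oracle power of WR is $.19$. With probability at
least $.968$ all 1000 statistics exceed $-1$, and then the rule with equal
weights on them rejects every $T_j\ge2.42$. Its power is therefore at least
$.68$.

\section{Power and Optimality}

\subsection{Power}

Let the means be independent with priors $\xi_j\sim Q_j$. Point masses give
the setting of WR. The priors are used only to measure power; validity is
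always required at every $\theta$. Let $X=|\R\setminus\Ho|$ be the number of
correct rejections and let $N=\sum_jQ_j(0,\infty)$ be the expected number of
alternatives. The {\em average power} is $\E X/N$. Unless we say otherwise it
is computed with independent statistics. Let $\Pi_{\rm bon}$, $\Pi_{\rm dep}$
and $\Pi_{\rm ind}$ be its suprema over weighted Bonferroni procedures,
procedures valid under dependence, and procedures valid under independence.

We assume $N\ge3$ and put
\[
\Delta_N=\frac{\log\log N}{\sqrt{\log N}}.
\]
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $\alpha$.

For cutoffs $t\in[-\infty,\infty]^m$ and measures $G=(G_1,\ldots,G_m)$, define
\[
S(t)=\frac1N\sum_j\int_{\xi>0}\phib(t_j-\xi)\,dQ_j(\xi),\qquad
F(t,G)=\sum_j\int_{\xi\le0}\phib(t_j-\xi)\,dG_j(\xi).
\]
Thus $S(t)$ is the average power of the cutoffs and $F(t,G)$ is their expected
number of false rejections under the priors $G$. The problem solved by WR for
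point masses is $\Pi_{\rm bon}=\max\{S(t):\sum_j\phib(t_j)\le\alpha\}$.

\subsection{Optimality Under Independence}

Write $f_{G_j}=\int\phi_\xi\,dG_j(\xi)$ and $f_j=f_{Q_j}$. With
$h^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$, let
\[
D(G)=\sum_jh^2(f_{G_j},f_j).
\]
Priors with small $D(G)$ cannot be told apart from $Q$. Define
\begin{equation}\label{eq:V}
V(d,b)=\max\bigl\{S(t):\ F(t,G)\le b\ \mbox{ for all priors $G$ with }
D(G)\le d\bigr\},\qquad V=V(1,1).
\end{equation}
We call $t$ {\em $(d,b)$-feasible} if it satisfies this constraint. Like the
problem of WR, (\ref{eq:V}) is a convex program in the $m$ numbers
$\phib(t_j)$. The difference is that it charges only for nulls that can be
hidden. Feasible cutoffs become valid once they are gated.

\begin{lemma}\label{lem:gate}
Let $K\ge e$ and let $t\ge0$ be $(K,1/K)$-feasible. There is a gate $\Gamma$
with $\P_Q(\Gamma)\ge1-e^{-K}$ such that the gated procedure with cutoffs $t$
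has familywise error at most $2/K$ under independence.
\end{lemma}

The gate is a test between convex sets of product measures, built as in Birg\'e
(1984) and Goldenshluger, Juditsky and Nemirovski (2015). Our main theorem says
that no procedure does appreciably better.

\begin{theorem}\label{thm:ind}
Let $m$ and $Q_1,\ldots,Q_m$ be arbitrary.
\begin{enumerate}
\item The optimal power is
\[
\Pi_{\rm ind}=\alpha+(1-\alpha)V+O(\Delta_N).
\]
\item For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only
on $\alpha$ and $\epsilon$, with the following properties. Every procedure
valid under independence has $\P(X>C_\epsilon NV)\le\alpha+\epsilon$. If
$NV\ge C_\epsilon$, some nonrandomized procedure valid under independence has
$\P(X\ge NV/C_\epsilon)\ge1-\epsilon$.
\end{enumerate}
\end{theorem}

The term $\alpha$ appears because one may toss a coin and reject everything
with probability almost $\alpha$. The substance of the theorem is $V$. It is
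attained by a nonrandomized gated procedure that uses only level $2/\log N$.
The rest of the level can be spent on the weights of WR instead of the coin,
as insurance against a misspecified prior closing the gate. Part 2 covers the
case of low power, where $V$ is smaller than the error in part 1.

\subsection{Optimality Under Dependence}

Weighted Bonferroni needs no independence, so it should also be compared with
procedures that need none. Suppose the priors are supported on $[0,\infty)$.
Define
\begin{equation}\label{eq:W}
c_j(y)=\frac{f_j(y)}{\phi(y)}=\int e^{\xi y-\xi^2/2}\,dQ_j(\xi),\qquad
W(y,b)=\max\Bigl\{S(t):\ \sum_jc_j(y)\phib(t_j)\le b\Bigr\},
\end{equation}
and $W(y)=W(y,1)$. This is the problem of WR with a price $c_j(y)$ on the
$j^{\rm th}$ weight.

\begin{theorem}\label{thm:dep}
For all priors on $[0,\infty)$,
\[
\Pi_{\rm dep}=\alpha+\int_\alpha^1W(z_{\alpha/u})\,du+O(\Delta_N).
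\]
One procedure, valid under dependence, has at least this power whatever the
dependence among the statistics. Some nonrandomized procedure, valid under
dependence, has power at least $W(z_{\alpha/2})-O(\Delta_N)$.
\end{theorem}

The gate here requires that the total weight of the statistics below $y$ be
small. A similar count sets the threshold of the e-Holm method (Vovk and Wang
2021; Hartog and Lei 2025). The integral comes from running the procedure at
the random level $\alpha/U$, as in the randomized Markov inequality of Ramdas
and Manole (2023).

\section{Choosing External Weights}

We now evaluate the optimum in two cases. The first is that of known means.
Let
\[
\Psi(x)=\alpha+\int_\alpha^1\Phi(x-z_{\alpha/u})\,du .
\]

\begin{theorem}\label{thm:known}
Let $Q_j=\delta_{\xi_j}$ and suppose that the positive means are
$\xi_1,\ldots,\xi_n$, with $n\ge3$. Uniformly in $m$ and $\theta$,
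\begin{align}
\Pi_{\rm bon}&=\frac1n\sum_{j=1}^n\Phi\bigl(\xi_j-\sqrt{2\log n}\bigr)
 +O(\Delta_n),\label{eq:kbon}\\
\Pi_{\rm dep}&=\frac1n\sum_{j=1}^n\Psi\bigl(2\xi_j-2\sqrt{\log n}\bigr)
 +O(\Delta_n),\label{eq:kdep}\\
\Pi_{\rm ind}&=\alpha+\frac{1-\alpha}{n}\sum_{j=1}^n
 \Phi\bigl(2\xi_j-\sqrt{2\log n}\bigr)+O(\Delta_n).\label{eq:kind}
\end{align}
The rule of Lemma \ref{lem:self} with weights
\begin{equation}\label{eq:w}
w_j=\Phi\bigl(\xi_j-\sqrt{2\log n}\bigr)I(\xi_j>0)
\end{equation}
has power at least $n^{-1}\sum_{j\le n}\Phi(2\xi_j-\sqrt{2\log n})-O(\Delta_n)$.
\end{theorem}

So under independence one obtains at $\theta$ what the oracle of WR obtains at
$2\theta$. The weights (\ref{eq:w}) increase with the mean, unlike those of
WR. Each is roughly the Bonferroni power of its hypothesis.

\medskip\noindent{\bf Remark.}
Rosset et al.\ (2022) and Dubey and Huo (2026a) impose error control only when
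each mean is $0$ or its specified alternative value. The proof of the upper
bound in (\ref{eq:kind}) is unchanged if every $G_j$ is restricted to
$\{0,\xi_j\}$. Thus (\ref{eq:kind}) also gives the value of their program for
Normal means when power is averaged under the complete alternative.

\medskip
The gain requires knowing that the weighted hypotheses include few nulls.
Without such knowledge it disappears.

\begin{theorem}\label{thm:nulls}
If $Q_j(\{0\})\ge\kappa>0$ for all $j$, then
$0\le V-\Pi_{\rm bon}\le C\log(e/\kappa)/\sqrt{\log N}$.
\end{theorem}

Hence, for priors such as $(1-a_j)\delta_0+a_j\delta_{\xi_j}$ with $a_j$
bounded away from 1, the best weighted Bonferroni procedure is asymptotically
optimal among all procedures, apart from the coin.

\section{Estimated Weights}

Suppose the hypotheses fall into $\nu$ given groups, of sizes
$m_1,\ldots,m_\nu$, and that the prior is constant on each group but unknown.
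We attain the optimum without splitting the data. The method is to protect
against every prior in a confidence set, as in Berger and Boos (1994) and
Ignatiadis and Wager (2022).

Let $\Lambda=\log m$ and $\tau=\Lambda^{-4}$. The {\em bins} are the intervals
$[i\tau,(i+1)\tau)$, $i\in\mathbb{Z}$, that meet $[-\Lambda^6,\Lambda^6]$. Let
$B$ be their number, and put $\epsilon=\alpha/(2\Lambda)$ and
$\rho^2=\log(2\nu B/\epsilon)$. Let $n_s(I)$ count the statistics of group $s$
in bin $I$. For a distribution $G$ on $\mathbb{R}$ let $p_G(I)=\int_If_G$.
Define
\begin{align*}
{\cal C}_s&=\Bigl\{G:\ \bigl|\sqrt{n_s(I)}-\sqrt{m_sp_G(I)}\bigr|\le\rho
 \ \mbox{ for all bins } I\Bigr\},\\
\hat t_s&=\inf\Bigl\{t\ge0:\ m_s\int_{\xi\le0}\phib(t-\xi)\,dG(\xi)
 \le\frac\epsilon\nu\ \mbox{ for all } G\in{\cal C}_s\Bigr\}.
\end{align*}
For each $t$ the last condition is a linear program in $G$.

\begin{theorem}\label{thm:adapt}
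Reject hypothesis $j$ of group $s$ when $T_j>\hat t_s$. Under independence,
this procedure has familywise error at most $2\epsilon$ at every $\theta$. For
all priors that are constant on groups, its power is at least
\[
V-C\,\frac{\log(\nu\log m)}{\sqrt{\log N}}.
\]
If we also reject everything with probability $\alpha-2\epsilon$, the
procedure is valid under independence and its power is at least
$\Pi_{\rm ind}-C\log(\nu\log m)/\sqrt{\log N}$.
\end{theorem}

There is no condition on the tails or the smoothness of the priors. For
example, if $N\ge m^\gamma$ for a fixed $\gamma>0$ and $\nu$ is at most a
power of $\log m$, the procedure is asymptotically as powerful as the best one
that knows the priors.

\section{Discussion}

The optimal power is governed by the number of nulls that can be hidden within
a bounded Hellinger distance of the prior. The program (\ref{eq:V}) is thus a
relative of the modulus of continuity of Donoho and Liu (1991). For known
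means we hide nulls by the second moment calculation familiar from mixture
detection (Donoho and Jin 2004).

We have not found the exact optimum for finite $m$. The error $\Delta_N$
decreases slowly and we do not know that its order is sharp. The constants in
the general constructions were chosen for the proofs; of our procedures, that
of Lemma \ref{lem:self} is the one suited to moderate $m$. Theorem
\ref{thm:dep} assumes priors on $[0,\infty)$, and its upper bound uses joint
laws that have Normal marginals but are not jointly Normal. Dependent priors,
jointly Normal dependence and two-sided tests remain open.

\section{Appendix}

A claim whose error term has $\sqrt{\log N}$ in the denominator is trivial for
bounded $N$. In proving such claims we take $N$, and hence $m$, to be large.

We use three elementary facts. First, as a function of $a=\phib(t)$, the
probability $\phib(t-\xi)$ has derivative $e^{\xi z_a-\xi^2/2}$. So in the
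{\em sizes} $a_j=\phib(t_j)\in[0,1]$, $S$ is concave, $F(\cdot,G)$ is convex,
and both are continuous and vanish at $0$. Second,
\begin{equation}\label{eq:tail}
\phib(x+\delta)\le e^{-\delta x}\phib(x)\qquad(x,\delta\ge0).
\end{equation}
Third, the number of alternatives has mean $N$ and variance at most $N$. Hence
for any procedure and any event $A$,
\begin{equation}\label{eq:loss}
\E(XI_A)/N\le\P(A)+N^{-1/2}.
\end{equation}

The first lemma shows that the constants in (\ref{eq:V}) and (\ref{eq:W})
matter little. Let $L=\frac14\sqrt{\log N}$.

\begin{lemma}\label{lem:scale}
Let $K\ge e$.
\begin{enumerate}
\item If $t$ is $(1/K,K)$-feasible, there are $(K,1/K)$-feasible $t',t''\ge0$
with $S(t')\ge K^{-4}S(t)$ and $S(t'')\ge S(t)-C\log K/\sqrt{\log N}$.
\item If $|y|\le L$, then $W(y,K)-W(y,1/K)\le C\log K/\sqrt{\log N}$.
\end{enumerate}
\end{lemma}

\noindent{\sf Proof.}
Suppose $D(G)\le K$. Since $D$ is convex, $\tilde G=Q+K^{-2}(G-Q)$ has
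$D(\tilde G)\le1/K$. Therefore $F(t,G)\le K^2F(t,\tilde G)\le K^3$. Dividing
all sizes by $K^4$ gives $t'$, by convexity of $F$ and concavity of $S$.

For the remaining claims we may assume $K\le N^{1/12}$. Put
$t''_j=\max(t_j,L)+4\log K/L$. By (\ref{eq:tail}),
$F(t'',G)\le K^{-4}F(t,G)$ for all $G$, so $t''$ is $(K,1/K)$-feasible. Let
$\mu_j$ be the restriction of $Q_j$ to $(0,2L]$, let $q_j$ be its mass, and
let $q=\sum_{j:t_j<L}q_j$. An alternative with $\xi>2L$ has
$\P(T_j\le L)\le\phib(L)$. Hence
\begin{equation}\label{eq:raise}
S(t)-S(t'')\le q/N+\phib(L)+4\log K/L .
\end{equation}
To bound $q$, take $\eta=N^{-2/3}$ and $G_j=Q_j+\eta(q_j\delta_0-\mu_j)$. By
the Cauchy--Schwarz inequality,
\[
h^2(f_{G_j},f_j)\le\int\frac{(f_{G_j}-f_j)^2}{f_{\mu_j}}
\le\eta^2\iint\frac{(\phi-\phi_\xi)^2}{\phi_\xi}\,dx\,d\mu_j(\xi)
\le\eta^2q_je^{4L^2}
\]
when $q_j>0$. Since $e^{4L^2}=N^{1/4}$, we get $D(G)\le N^{-1/12}\le1/K$.
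Hence $\eta q\phib(L)\le F(t,G)\le K$. For large $N$ we have
$\phib(L)\ge N^{-1/24}$, so $q\le N^{19/24}$. With (\ref{eq:raise}) this
proves part 1.

For part 2, let $t$ attain $W(y,K)$ and define $t''$ and $q$ in the same way.
Then $t''$ satisfies the constraint of $W(y,1/K)$. Also
$c_j(y)\ge q_je^{-4L^2}$, so $q\le Ke^{4L^2}/\phib(L)\le N^{3/8}$, and
(\ref{eq:raise}) applies again. $\blacksquare$

\medskip
Both upper bounds rest on the next lemma. Let $Q_j^+$ be the restriction of
$Q_j$ to $(0,\infty)$ and let $r_j=f_{Q_j^+}(T_j)/f_j(T_j)$ be the posterior
probability that $\xi_j>0$. Then $\E X=\E\sum_{j\in\R}r_j$. The variable
$Y_0=N^{-1}\sum_jr_j$ has mean 1 and variance at most $1/N$.

\begin{lemma}\label{lem:count}
Let ${\cal M}$ be a nonempty convex set of $m$-tuples of measures on
$(-\infty,0]$ with bounded total mass. Let $b,\eta>0$ and
$v=\max\{S(t):F(t,\mu)\le b\mbox{ for all }\mu\in{\cal M}\}$. There are
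$\mu\in{\cal M}$ and a function $Y\ge0$ of $T$, with $\E Y\le v+\eta$ and
${\rm Var}\,Y\le1/N$, such that for every set $J$,
\[
\sum_{j\in J}\frac{f_{\mu_j}(T_j)}{f_j(T_j)}\le b\qquad\mbox{implies}\qquad
\frac1N\sum_{j\in J}r_j\le Y.
\]
\end{lemma}

\noindent{\sf Proof.}
Work with the sizes. The constraint $\sup_\mu F(t,\mu)\le b$ is convex and
holds strictly near $0$. By Lagrange duality there is $\lambda\ge0$ with
$\sup_t\inf_\mu\{S(t)-\lambda F(t,\mu)+\lambda b\}=v$. The function in braces
is continuous and concave on the compact cube of sizes, and affine in $\mu$.
For such a function the supremum and infimum may be exchanged (Fan 1953). So
for some $\mu\in{\cal M}$ it is at most $v+\eta$ for all $t$. Define
\[
Y=\lambda b+\frac1N\sum_j
\Bigl(r_j-N\lambda\frac{f_{\mu_j}(T_j)}{f_j(T_j)}\Bigr)_+ .
\]
The implication is immediate. The summands are independent and lie in
$[0,r_j]$, which gives the variance bound. Finally,
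$\E Y=\lambda b+\sum_j\int(f_{Q_j^+}/N-\lambda f_{\mu_j})_+$. Since
$f_{Q_j^+}/\phi$ is nondecreasing and $f_{\mu_j}/\phi$ is nonincreasing, the
$j^{\rm th}$ integrand is positive exactly on some half line $(t_j,\infty)$.
Thus $\E Y=S(t)-\lambda F(t,\mu)+\lambda b\le v+\eta$. $\blacksquare$

\pf{Proof of Lemma \ref{lem:gate}.}
Let ${\cal B}$ be the convex set of $m$-tuples $G$ of subprobability measures
with $F(t,G)\ge2/K$. If it is empty, no gate is needed. Otherwise it is
vaguely compact, because $I(\xi\le0)\phib(t_j-\xi)$ is upper semicontinuous
and vanishes at infinity. The function $A(G)=\sum_j\int\sqrt{f_jf_{G_j}}$ is
vaguely continuous: use bounded convergence on compact intervals and
Cauchy--Schwarz outside them. Let $G^*$ maximize $A$ on ${\cal B}$. Adding
mass increases $A$ and does not decrease $F$, so the $G_j^*$ are probability
measures. By feasibility of $t$, $A(G^*)=m-D(G^*)\le m-K$.

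Put $u_j=(f_j/f_{G_j^*})^{1/2}$ and $\Gamma=\{\prod_ju_j(T_j)\ge1\}$. For
$G\in{\cal B}$, differentiate the concave function $A((1-s)G^*+sG)$ at $s=0$,
using monotone convergence of the difference quotients. The derivative is at
most $0$, which gives $\sum_j\int u_jf_{G_j}\le A(G^*)$. Also
$\sum_j\int f_j/u_j=A(G^*)$. By Markov's inequality and $x\le e^{x-1}$,
\[
\P_Q(\Gamma^c)\le\prod_j\int f_j/u_j\le e^{-K},\qquad
\P_G(\Gamma)\le\prod_j\int u_jf_{G_j}\le e^{-K}\quad
\mbox{for priors }G\in{\cal B}.
\]
Now fix $\theta$. If $(\delta_{\xi_1},\ldots,\delta_{\xi_m})\in{\cal B}$, the
gate opens with probability at most $e^{-K}\le2/K$. If not, the cutoffs make a
false rejection with probability less than $2/K$. $\blacksquare$

\pf{Proof of Theorem \ref{thm:ind}.}
We begin with the upper bounds. Let $K\ge e$ and $v=V(1/K,K)$. Apply Lemma
\ref{lem:count} with $b=K$, taking ${\cal M}$ to be the restrictions to
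$(-\infty,0]$ of the priors with $D\le1/K$. We obtain $Y$ and a prior $G$ with
restriction $\mu$.

Let $\R$ be valid under independence. Under $G$, given the data, the
hypotheses are null independently with probabilities
$\ell_j=f_{\mu_j}(T_j)/f_{G_j}(T_j)$. With
$E=\{\sum_{j\in\R}\ell_j\le K/4\}$,
\[
\alpha\ge\E_G\Bigl(1-\prod_{j\in\R}(1-\ell_j)\Bigr)\ge(1-e^{-K/4})\P_G(E^c).
\]
The laws of $(T,U)$ under $G$ and $Q$ differ in total variation by at most
$\sqrt{2D(G)}\le\sqrt{2/K}$. Where $f_{G_j}>4f_j$ we have
$f_j\le(\sqrt{f_{G_j}}-\sqrt{f_j})^2$. So the event $\Omega$ that
$f_{G_j}(T_j)\le4f_j(T_j)$ for all $j$ has $\P_Q(\Omega^c)\le2/K$. Put
$A=E\cap\Omega$. On $A$ we have $\sum_{j\in\R}f_{\mu_j}(T_j)/f_j(T_j)\le K$.
Therefore
\begin{equation}\label{eq:A}
\P_Q(A^c)\le\alpha+CK^{-1/2},\qquad
\frac1N\sum_{j\in\R}r_j\le Y\ \mbox{ on }A.
\end{equation}
By the variance bounds,
\[
\E X/N\le\E(Y_0I_{A^c})+\E(YI_A)\le v+(1-v)\P_Q(A^c)+\eta+2N^{-1/2}.
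\]
Take $K=\log N$ and let $\eta\to0$. Since $V(K,1/K)\le V\le v$, Lemma
\ref{lem:scale} gives $v=V+O(\Delta_N)$. This is the upper bound in part 1.

For part 2, choose a constant $K$ with $CK^{-1/2}\le\epsilon/2$ in
(\ref{eq:A}), and take $\eta=V>0$. Lemma \ref{lem:scale} gives $v\le K^4V$, so
$\E(XI_A)\le N\E Y\le(K^4+1)NV$. Markov's inequality proves the first claim.

For the lower bound in part 1, take $K=\log N$. Lemma \ref{lem:scale} gives a
$(K,1/K)$-feasible $t\ge0$ with $S(t)\ge V-O(\Delta_N)$. Gate it by Lemma
\ref{lem:gate}. By (\ref{eq:loss}) the gate costs at most $e^{-K}+N^{-1/2}$ in
power. Now also reject everything when $U\le\alpha-2/K$. The result is valid
and has the stated power.

For the last claim, take a constant $K\ge e$ with $2/K\le\alpha$ and
$e^{-K}\le\epsilon/2$. Gate a $(K,1/K)$-feasible $t\ge0$ with
$S(t)\ge K^{-4}V$. Before gating, $X$ is a sum of independent indicators with
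mean at least $K^{-4}NV$. By Chebyshev's inequality it falls below half its
mean with probability at most $4K^4/(NV)$. This is at most $\epsilon/2$ when
$C_\epsilon$ is large. $\blacksquare$

\pf{Proof of Theorem \ref{thm:dep}.}
Let $k=\lceil\sqrt{\log N}\rceil$, $\epsilon=1/k$ and
$u_i=\alpha+(1-\alpha)i/k$. For $1\le i\le k$ put $y_i=z_{\alpha/u_i}$. These
points increase with $i$, and $|y_i|\le C\sqrt{\log k}\le L$. Each $c_j$ is
nondecreasing, so $W(y,b)$ is nonincreasing in $y$. By this monotonicity and
Lemma \ref{lem:scale}, for $k^{-4}\le b\le k^4$,
\begin{equation}\label{eq:riemann}
\frac{1-\alpha}{k}\sum_{i=1}^kW(y_i,b)
=\int_\alpha^1W(z_{\alpha/u})\,du+O(\Delta_N).
\end{equation}

{\em Lower bound.} Let $t^{(i)}$ attain $W(y_i,\epsilon^4)$ and let
$a_{ij}=\phib(t^{(i)}_j)$. The gate $\Gamma$ is the event that
\[
\sum_ja_{ij}I(T_j\le y_i)\le\epsilon^2\qquad\mbox{for all }1\le i\le k.
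\]
On $\Gamma$, reject everything if $U\le\alpha$, and use the cutoffs $t^{(i)}$
if $u_{i-1}<U\le u_i$. Under the prior,
$\P(T_j\le y)=\int_{-\infty}^yc_j\phi\le c_j(y)$. So for any dependence,
Markov's inequality gives $\P(\Gamma^c)\le k\epsilon^2=\epsilon$. By
(\ref{eq:loss}) and (\ref{eq:riemann}) the power is as claimed.

To bound the error, fix $\theta$ and a joint law, and let
$A_i=\sum_{j\in\Ho}a_{ij}$. Let $i$ be the largest index with $A_i>\epsilon$,
or $0$ if there is none. Given $U>u_i$, a false rejection has probability at
most $\epsilon$. If $i=0$, then $\P(U\le u_i)=\alpha$. If $i\ge1$, then
$\Gamma$ implies
\[
\sum_{j\in\Ho}a_{ij}I(T_j>y_i)\ge A_i-\epsilon^2\ge(1-\epsilon)A_i .
\]
The left side has mean at most $A_i\phib(y_i)=A_i\alpha/u_i$. Hence
$\P(\Gamma,\,U\le u_i)\le\alpha/(1-\epsilon)$. In both cases the familywise
error is at most $\alpha'=\epsilon+\alpha/(1-\epsilon)$. Run the procedure
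with probability $\alpha/\alpha'$ and otherwise reject nothing. This makes it
valid and costs $O(\epsilon)$ in power.

For the nonrandomized procedure use one vector of cutoffs and one gate, built
in the same way at $y=z_{\alpha/2}$. The same argument bounds its error by
$\max\{\epsilon,\alpha/(2-2\epsilon)\}\le\alpha$.

{\em Upper bound.} Let $\R$ be valid under dependence. Fix $i\ge1$ and put
$y=y_i$ and $\gamma=(1-\epsilon)\phib(y)$. Draw $\theta$ from the prior and
independent statistics $T_j$. Then mark each $j$ independently with
probability $p_j(T_j)$, where
\[
p_j(x)=\epsilon\min\{1,c_j(y)/c_j(x)\}.
\]
Condition on the set of marked indices and on the means of the unmarked ones.
Let $P'$ be the conditional law of $T$, with marginals $P'_j$. Put $\xi'_j=0$
for marked $j$ and $\xi'_j=\xi_j$ otherwise.

For marked $j$, the density of $P_j'$ is proportional to $p_jf_j$. Now
$p_jf_j\le\epsilon c_j(y)\phi$, with equality on $[y,\infty)$, so this density
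is at most $\phi/\phib(y)$. For unmarked $j$, the density is proportional to
$(1-p_j)\phi_{\xi_j}$, so it is at most $\phi_{\xi_j}/(1-\epsilon)$. Thus
$\gamma P'_j\le N(\xi_j',1)$ as measures for every $j$, and
\[
\gamma P'+(1-\gamma)\bigotimes_j\frac{N(\xi'_j,1)-\gamma P'_j}{1-\gamma}
\]
is a joint law with marginals $N(\xi'_j,1)$. Under it every marked hypothesis
is null. By validity, $\R$ contains a marked index with $P'$-probability at
most $\alpha/\gamma$. Averaging over the conditioning,
\[
\E\Bigl(1-\prod_{j\in\R}(1-p_j(T_j))\Bigr)\le\frac{u_i}{1-\epsilon}.
\]
So $E_i=\{\sum_{j\in\R}p_j(T_j)\le k\}$ has $\P(E_i^c)\le u_i+C\epsilon$.

On $E_i$, at most $k^2$ rejected statistics are below $y$, and the others
satisfy $\sum c_j(y)\phi(T_j)/f_j(T_j)\le k^2$. Apply Lemma \ref{lem:count}
with the single tuple $\mu_j=c_j(y)\delta_0$, $b=k^2$ and $\eta=\epsilon$. It
gives $Y_i$, with mean at most $v_i+\epsilon$ where $v_i=W(y_i,k^2)$, such
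that $N^{-1}\sum_{j\in\R}r_j\le Y_i+k^2/N$ on $E_i$.

Let $v_0=1$. Let $\iota$ be the largest $i$ for which $E_i$ occurs, or $0$ if
there is none. By the variance bounds,
\[
\E X/N\le\E Y_\iota+k^2/N\le\E v_\iota+\epsilon+(k+1)N^{-1/2}+k^2/N.
\]
The $v_i$ are nonincreasing and $\P(\iota<i)\le u_i+C\epsilon$. Summation by
parts gives
\[
\E v_\iota=v_k+\sum_{i=1}^k(v_{i-1}-v_i)\P(\iota<i)
\le\alpha+\frac{1-\alpha}k\sum_{i=1}^kv_i+C\epsilon .
\]
Now use (\ref{eq:riemann}). $\blacksquare$

\pf{Proof of Theorem \ref{thm:known}.}
We may assume $m=n$. Indeed, the statistics with nonpositive means can be
ignored by a procedure, and can also be simulated from $U$.

{\em Upper bounds.} For $\xi>0$ and any $s,t$, monotonicity of the likelihood
ratio gives $\phib(t-\xi)\le\phib(s-\xi)+e^{\xi s-\xi^2/2}\phib(t)$. Put
$n'=n/\log n$. It follows that
\begin{equation}\label{eq:np}
\sum_j\kappa_j\phib(t_j)\le1\ \mbox{ and }\
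e^{\xi_js_j-\xi_j^2/2}\le n'\kappa_j\ \mbox{ for all }j
\quad\mbox{imply}\quad S(t)\le S(s)+\frac1{\log n}.
\end{equation}
We apply this three times, using $\xi(\sigma-\xi)\le\sigma^2/4$ to check the
second condition.

For $\Pi_{\rm bon}$ take $\kappa_j=1$ and $s_j=\sqrt{2\log n'}$.

For $W(y)$ take $\kappa_j=e^{\xi_jy-\xi_j^2/2}$ and $s_j=y+\sigma-\xi_j$ with
$\sigma^2=4\log n'$.

For $V$ take $\kappa_j=n^{-1/2}e^{-\xi_j^2/2}$ and $s_j=\sigma-\xi_j$ with
$\sigma^2=2\log n-4\log\log n$. To check the first condition, let
$G_j=(1-\kappa_j)\delta_{\xi_j}+\kappa_j\delta_0$. Then
$h^2(f_{G_j},f_j)\le\kappa_j^2e^{\xi_j^2}=1/n$, so $D(G)\le1$. Hence every
$(1,1)$-feasible $t$ has $\sum_j\kappa_j\phib(t_j)=F(t,G)\le1$.

In each case, dropping the $\log\log n$ term moves $s_j$ by $O(\Delta_n)$.
With Theorems \ref{thm:ind} and \ref{thm:dep} this gives the three upper
bounds.

{\em Lower bounds.} For (\ref{eq:kbon}) use the cutoff
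$z_{\alpha/n}=\sqrt{2\log n}+O(\Delta_n)$.

For (\ref{eq:kdep}) take $t_j=y+\sigma-\xi_j$ with $\sigma^2=4\log n+2y^2$.
Since $|\xi_j-y|+(t_j)_+\ge\sigma$,
\[
c_j(y)\phib(t_j)\le
\exp\Bigl(\frac{y^2-(\xi_j-y)^2-(t_j)_+^2}{2}\Bigr)
\le e^{y^2/2-\sigma^2/4}=\frac1n.
\]
So $W(y)\ge n^{-1}\sum_j\Phi(2\xi_j-2\sqrt{\log n}-y)-y^2/\sqrt{\log n}$. Put
$y=z_{\alpha/u}$ and integrate, noting that
$\int_\alpha^1z_{\alpha/u}^2\,du\le1/\alpha$.

For (\ref{eq:kind}) let $\ell=\sqrt{2\log n}$. Use Lemma \ref{lem:self} at
level $1/\ell\le\alpha$ with the weights (\ref{eq:w}). We have $M\ge1$ when
all $T_i\ge\xi_i-\ell$, which fails with probability at most
$n\phib(\ell)\le1/\ell$. If $M\ge1$, then by (\ref{eq:tail}) the rule rejects
every $j$ with
\[
T_j>\max(\ell-\xi_j,\ \ell/4)+4\log\ell/\ell .
\]
This has probability at least $\Phi(2\xi_j-\ell)-O(\Delta_n)$. The claim is
direct if $\xi_j\le3\ell/4$; otherwise the probability is $1-O(\Delta_n)$.
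Raising the level to $\alpha$ only adds rejections, which proves the last
statement of the theorem. Keeping the level $1/\ell$ and rejecting everything
when $U\le\alpha-1/\ell$ proves (\ref{eq:kind}). $\blacksquare$

\pf{Proof of Theorem \ref{thm:nulls}.}
Bonferroni cutoffs are $(1,1)$-feasible, so $\Pi_{\rm bon}\le V$. Let
$K=e/(\alpha\kappa)$. By Lemma \ref{lem:scale} some $(K,1/K)$-feasible $t$ has
$S(t)\ge V-C\log K/\sqrt{\log N}$. Taking $G=Q$ gives
$\kappa\sum_j\phib(t_j)\le1/K$. So $t$ satisfies the Bonferroni constraint.
$\blacksquare$

\medskip
For Theorem \ref{thm:adapt} we must show that knowing the prior between the
bin edges, or far from the origin, is of little use. The next lemma does this.
Related bounds for derivatives of Normal mixtures appear in Jiang and Zhang
(2009). We use Markov's inequality for polynomials: if $p$ has degree at most
$k$, then $\sup|p'|\le(k^2/r)\sup|p|$ on any interval of length $2r$.

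\begin{lemma}\label{lem:local}
Let $m$ be large and $\beta\ge1/m$. Let $G$ and $Q$ be distributions on
$\mathbb{R}$ with $(\sqrt{p_G(I)}-\sqrt{p_Q(I)})^2\le\beta$ for all bins $I$.
There is a distribution $G'$ with $h^2(f_{G'},f_Q)\le C\Lambda^{10}\beta$ and
$G'\ge G/6$ on $[-\Lambda,\Lambda]$.
\end{lemma}

\noindent{\sf Proof.}
Let $g=f_G-f_Q$ and $v=f_G+f_Q+m^{-2}$. Splitting the mixture at
$|x-\xi|=\Lambda$ gives $|f_G'|\le\Lambda f_G+\Lambda\phi(\Lambda)$, and
likewise for $Q$. So $|v'|\le\Lambda v$.

Fix $|x|\le\Lambda^6-1$. Let $J=[x-1/\Lambda,x+1/\Lambda]$ and
$R=\sqrt{\beta v(x)/\tau}\ge m^{-3/2}$. On $J$ we have $v\le ev(x)$. So each
bin $I\subset J$ has $|\int_Ig|\le C\sqrt{\beta\tau v(x)}$, and contains a
point where $|g|\le CR$. Every point of $J$ is within $2\tau$ of such a point.

The function $g$ is entire and is bounded by 2 on the unit disc about $x$. Its
Taylor polynomial $p$ at $x$ of degree $k=\lceil\Lambda\rceil$ therefore
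satisfies $|g-p|\le4\Lambda^{-k}\le R$ on the disc of radius $1/\Lambda$. Write
$\|\cdot\|$ for the supremum on $J$. Markov's inequality gives
$\|p^{(i)}\|\le(k^2\Lambda)^i\|p\|$, and $\tau k^2\Lambda\le1/4$. Hence
$\|p\|\le CR+\|p\|/2$, so that $\|p\|\le CR$. Summing the Taylor series of $p$
now gives
\begin{equation}\label{eq:complex}
|g(x+{\rm i}\omega)|\le C\sqrt{\beta v(x)/\tau}\qquad(|\omega|\le\tau).
\end{equation}
Taking $\omega=0$ and using $v\le2f_Q+|g|+m^{-2}$, we also get
$v(x)\le C(f_Q(x)+\beta/\tau)$.

Now let $\omega$ be a sum of $2k$ independent uniform variables on
$[-\sigma,\sigma]$, where $\sigma=\tau/(2k)$. Put
\[
\chi(\xi)=\E e^{{\rm i}\omega\xi}=\Bigl(\frac{\sin\sigma\xi}{\sigma\xi}\Bigr)^{2k}.
\]
Then $0\le\chi\le1$, $\chi\ge1/2$ on $[-\Lambda,\Lambda]$, and
$\chi(\xi)\le m^{-2}$ for $|\xi|\ge\Lambda^6/2$. The measure
$\tilde G=(\chi/2)G+(1-\chi/2)Q$ has mass in $[1/2,3/2]$. Completing the
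square,
\[
\tilde g(x)\equiv f_{\tilde G}(x)-f_Q(x)
=\tfrac12\E\bigl(e^{{\rm i}\omega x-\omega^2/2}g(x+{\rm i}\omega)\bigr).
\]
By (\ref{eq:complex}), $\tilde g^2\le C(\beta/\tau)(f_Q+\beta/\tau)$ for
$|x|\le\Lambda^6-1$. On this interval, therefore,
\[
\bigl(\sqrt{f_{\tilde G}}-\sqrt{f_Q}\bigr)^2
\le\min(\tilde g^2/f_Q,\ |\tilde g|)\le C\beta/\tau .
\]
Outside it, the integral of $|\tilde g|$ is at most
$\int\chi(\xi)\P(|N(\xi,1)|>\Lambda^6-1)\,d(G+Q)(\xi)\le2m^{-2}$. Thus
$\|\sqrt{f_{\tilde G}}-\sqrt{f_Q}\|_2^2\le C\Lambda^{10}\beta$. Let $G'$ be
$\tilde G$ divided by its mass. Normalizing a vector at most doubles its
distance from a unit vector, so $G'$ has both properties. $\blacksquare$

\pf{Proof of Theorem \ref{thm:adapt}.}
Let $Z$ be a sum of independent indicators with mean $\lambda$. Then
$\E u^Z\le e^{\lambda(u-1)}$ for $u>0$. Use Markov's inequality with
$u=\sqrt{y/\lambda}$, and $\log u\ge1-1/u$. This bounds the tail of $Z$ beyond
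$y$, on either side of $\lambda$, by $e^{-(\sqrt y-\sqrt\lambda)^2}$. So
$\P(|\sqrt Z-\sqrt\lambda|>\rho)\le2e^{-\rho^2}=\epsilon/(\nu B)$.

Fix $\theta$. By this bound, with probability at least $1-\epsilon$ every
${\cal C}_s$ contains the empirical distribution of the means in group $s$.
Then $\hat t_s\ge t_s^*$, where $t_s^*$ is the least $t\ge0$ at which the
expected number of false rejections in group $s$ is at most $\epsilon/\nu$.
The $t_s^*$ are not random, so the familywise error is at most $2\epsilon$.

For the power, let $K=\max(\Lambda^{12},12\nu/\epsilon)$, so that
$\log K\le C\log(\nu\log m)$. By Lemma \ref{lem:scale} some $(K,1/K)$-feasible
$t\ge0$ has $S(t)\ge V-C\log K/\sqrt{\log N}$. In terms of sizes, the feasible
set is convex and $S$ is concave, and both are invariant under permutations
within groups. By averaging we may assume that $t$ takes one value $t_s$ on
group $s$.

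With probability at least $1-\epsilon$ under the prior, every ${\cal C}_s$
contains the prior of group $s$. On this event take any $G\in{\cal C}_s$ and
apply Lemma \ref{lem:local} with $\beta=4\rho^2/m_s$. Since
$\rho^2\le C\Lambda$, the tuple with $G'$ on group $s$ and the true priors
elsewhere has $D\le C\Lambda^{11}\le K$. By feasibility of $t$,
\[
m_s\int_{\xi\le0}\phib(t_s-\xi)\,dG(\xi)\le\frac6K+m\phib(\Lambda)
\le\frac\epsilon\nu .
\]
Hence $\hat t_s\le t_s$ for all $s$. By (\ref{eq:loss}) the power is at least
$S(t)-\epsilon-N^{-1/2}$. The last statement follows from Theorem
\ref{thm:ind}. $\blacksquare$

\section*{References}

\begingroup
\parindent=0em
\parskip=5pt
\everypar={\hangindent=1em\hangafter=1}

Benjamini, Y., Krieger, A.M. and Yekutieli, D. (2006). Adaptive linear step-up
procedures that control the false discovery rate. {\em Biometrika}, 93,
491--507.

Berger, R.L. and Boos, D.D. (1994). P values maximized over a confidence set
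for the nuisance parameter. {\em J. Amer. Statist. Assoc.}, 89, 1012--1016.

Birg\'e, L. (1984). Sur un th\'eor\`eme de minimax et son application aux
tests. {\em Probab. Math. Statist.}, 3, 259--282.

Dobriban, E., Fortney, K., Kim, S.K. and Owen, A.B. (2015). Optimal multiple
testing under a Gaussian prior on the effect sizes. {\em Biometrika}, 102,
753--766.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse
heterogeneous mixtures. {\em Ann. Statist.}, 32, 962--994.

Donoho, D. and Liu, R.C. (1991). Geometrizing rates of convergence, II.
{\em Ann. Statist.}, 19, 633--667.

Dubey, P. and Huo, X. (2026a). Optimal multiple testing under family-wise
error control: elementary symmetric polynomials and a scalable algorithm.
arXiv:2604.10986.

Dubey, P. and Huo, X. (2026b). BOOST: Power-optimal strong-FWER testing for
block-structured multiplicity. arXiv:2605.27664.

Fan, K. (1953). Minimax theorems. {\em Proc. Nat. Acad. Sci.}, 39, 42--47.

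Finner, H. and Gontscharuk, V. (2009). Controlling the familywise error rate
with plug-in estimator for the proportion of true null hypotheses.
{\em J. Roy. Statist. Soc. B}, 71, 1031--1048.

Goldenshluger, A., Juditsky, A. and Nemirovski, A. (2015). Hypothesis testing
by convex optimization. {\em Electron. J. Statist.}, 9, 1645--1712.

Hartog, W. and Lei, L. (2025). Family-wise error rate control with e-values.
arXiv:2501.09015.

Ignatiadis, N. and Wager, S. (2022). Confidence intervals for nonparametric
empirical Bayes analysis. {\em J. Amer. Statist. Assoc.}, 117, 1149--1166.

Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes
estimation of normal means. {\em Ann. Statist.}, 37, 1647--1684.

Lehmann, E.L., Romano, J.P. and Shaffer, J.P. (2005). On optimality of
stepdown and stepup multiple test procedures. {\em Ann. Statist.}, 33,
1084--1108.

Li, B. and Guo, W. (2026). Weighted Holm procedures: theory, properties, and
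recommendations. arXiv:2604.20016.

Ramdas, A. and Manole, T. (2023). Randomized and exchangeable improvements of
Markov's, Chebyshev's and Chernoff's inequalities. arXiv:2304.02611.

Rosset, S., Heller, R., Painsky, A. and Aharoni, E. (2022). Optimal and
maximin procedures for multiple testing problems. {\em J. Roy. Statist. Soc.
B}, 84, 1105--1128.

Rubin, D., Dudoit, S. and van der Laan, M. (2006). A method to increase the
power of multiple testing procedures through sample splitting. {\em Stat.
Appl. Genet. Mol. Biol.}, 5, Article 19.

Spj{\o}tvoll, E. (1972). On the optimality of some multiple comparison
procedures. {\em Ann. Math. Statist.}, 43, 398--411.

Vovk, V. and Wang, R. (2021). E-values: calibration, combination and
applications. {\em Ann. Statist.}, 49, 1736--1754.

Wasserman, L. and Roeder, K. (2006). Weighted hypothesis testing. arXiv
preprint, April 2006.

\endgroup

\end{document}
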